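# The twisted IBL-infinity structure of spheres via reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hájek computed the $\mathrm{IBL}_\infty$-algebra which perturbative Chern–Simons theory attaches to the round sphere $S^n$. We give a short proof of his theorem, in which the propagator comes from averaging and the Feynman integrals vanish by a reflection argument. We also remove the exception $n=2$ from his chain-level statement.

## 1. Overview

Cieliebak, Fukaya and Latschev [CFL] equip the cyclic cochains on the de Rham cohomology of a closed oriented manifold with a product $\mathfrak q_{210}$, a coproduct $\mathfrak q_{120}$ and a canonical Maurer–Cartan element $\mathfrak m$. Integrals attached to trivalent ribbon graphs correct $\mathfrak m$ to the *Chern–Simons Maurer–Cartan element* $\mathfrak n$. The twist by $\mathfrak n$ is an $\mathrm{IBL}_\infty$-algebra designed to model equivariant string topology.

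The stated goal of the first part of Hájek's thesis [H] is to compute this algebra for spheres. We reprove the result, [H, Theorem A], in a slightly stronger form. Let $\mathrm{vol}$ be the round volume form of total volume one. Let $\mathbf 1$ and $\mathrm v$ be the forms $1$ and $\mathrm{vol}$, placed in degrees $-1$ and $n-1$, and let $w^*$ be the cochain dual to a cyclic word $w$.

**Theorem A (Explicit computation for $S^n$).** *For every $n\ge1$, there is an admissible Hodge propagator on $S^n$ for which $\mathfrak n$ is a Maurer–Cartan element with the following properties.*

*(a) The homology of $\mathfrak q^{\mathfrak n}_{110}$ is*
$$\begin{cases}\langle \mathrm v^{i*},\ \mathbf 1^{2j-1*}\mid i,j\ge1\rangle&\text{for odd } n\ge3,\\ \langle \mathrm v^{2i-1*},\ \mathbf 1^{2j-1*}\mid i,j\ge1\rangle&\text{for even } n,\\ \langle \sum_{k\ge1}c_k\mathrm v^{k*},\ \mathbf 1^{2j-1*}\mid c_k\in\mathbb R,\ j\ge1\rangle&\text{for } n=1.\end{cases}$$

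*(b) On homology, the product $\mathfrak q^{\mathfrak n}_{210}$ is zero for even $n$. For odd $n$, its only non-trivial relations are*
$$\mathfrak q^{\mathfrak n}_{210}(\mathbf 1^*,\mathrm v^{k*})=\mathfrak q^{\mathfrak n}_{210}(\mathrm v^{k*},\mathbf 1^*)=-(k-1)\,\mathrm v^{k-1*},$$
*extended termwise to series if $n=1$.*

*(c) The coproduct $\mathfrak q^{\mathfrak n}_{120}$ is zero on homology. For $n=1$, it differs from $\mathfrak q_{120}$ on the chain level.*

*(d) The higher operations $\mathfrak q^{\mathfrak n}_{1lg}$ are zero on the chain level for every $n$. For $n\ge2$, we even have $\mathfrak n=\mathfrak m$.*

For $n=2$, [H] proves the vanishing in (d) only on homology and leaves the chain level open.

We keep the outline of [H], including its count of form degrees, but we use none of its lemmas. Its four long steps are replaced as follows.

1. An explicit propagator is constructed there and shown to be smooth on the blow-up by estimating integrals with a parameter. We average an arbitrary primitive on the blow-up over $O(n+1)$ (Proposition 3.2).
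2. Graphs with a leg labeled $\mathbf 1$ are shown to vanish by a computation with permutations in coordinates. We observe that a form of small degree which transforms by the determinant must be zero (Lemma 3.1).
3. The homology is obtained from a splitting theorem for cyclic homology, proved with bicomplexes and spectral sequences. We cut a cyclic word at its letters $\mathrm v$ (Lemma 5.1).
4. For the circle, the integrals are found by a recursion and the signs from a fully labeled graph. We need one Fourier series and one relative sign (Proposition 4.3).

### Other relevant work

The thesis has a second theorem, [H, Theorem B], on vanishing for general closed manifolds; see also [CHV]. It would cover step 2. However, it requires a propagator which is smooth on the blow-up and whose operator squares to zero, sought through a formula of Cattaneo and Mnëv [CM]. Cieliebak and Volkov [CV, §6] point out that the assertions in the literature about such *special* propagators contain gaps. We neither use nor reprove Theorem B.

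Killing a bivalent vertex by a symmetry goes back to Kontsevich [Ko], who uses the involution $x\mapsto y+z-x$ of $\mathbb R^n$. Merkulov and Willwacher [MW, Appendix A] use anti-invariance under $O(2)$ for a similar purpose in $\mathbb R^3$. Invariant linking forms on spheres appear in [Ku].

Campos and Willwacher [CW, Appendix B] prove that the weights in their graph complex for $S^2$ are trivial. Our improvement for $n=2$ is the ribbon graph counterpart of their result. We prove it by Khovanskii's argument [Kh] for a lemma of Kontsevich.

## 2. Algebraic structures and graph integrals

In this section, we recall the definitions for $S^n$, with the conventions of [H, Chapters 3 and 4].

**Definition 2.1 (Canonical operations).** Let $B$ be spanned by the non-empty cyclic words in $\mathbf 1$ and $\mathrm v$, where a rotation produces the Koszul sign. *Cochains* are elements of the graded dual $C$ of $B$, so infinite sums are allowed in each degree. The completed symmetric power $\hat E_lC$ is the graded dual of the $l$-th symmetric power of $B$.

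We suppress an overall degree shift by $n-3$. It affects signs only for even $n$, where none of our claims depends on them.

The product is
$$\mathfrak q_{210}(\psi_1,\psi_2)(w)=-\sum\varepsilon\Big[(-1)^{(n-1)|w'|}\psi_1(\mathbf 1w')\,\psi_2(\mathrm vw'')+(-1)^{|w'|}\psi_1(\mathrm vw')\,\psi_2(\mathbf 1w'')\Big].\tag{1}$$
The sum runs over all rotations of $w$, with Koszul sign $\varepsilon$, and all splittings $w'w''$ of the rotated word into possibly empty parts. About the coproduct we only need that $\mathfrak q_{120}(\psi)(w_1\otimes w_2)$ is a linear combination of values of $\psi$ on words containing both $\mathbf 1$ and $\mathrm v$. The untwisted differential is zero.

The only component $\mathfrak m_{10}$ of $\mathfrak m$ is, up to sign, the triple intersection product. By [CFL, §12], $\mathfrak m$ is a Maurer–Cartan element, and $\mathfrak q_{210}(\mathfrak m_{10},\cdot)$ is dual to the Hochschild differential $b$ of $B$. This differential is the sum over all pairs of cyclically adjacent letters, with Koszul signs, of the odd operation
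$$m_2(\mathbf 1,\alpha)=\alpha,\qquad m_2(\alpha,\mathbf 1)=(-1)^{|\alpha|+1}\alpha,\qquad m_2(\mathrm v,\mathrm v)=0.$$

**Definition 2.2 (Twisted operations).** The *Maurer–Cartan equation* for elements $\mathfrak n_{lg}\in\hat E_lC$ reads
$$\mathfrak q_{120}\circ_1\mathfrak n_{l-1,g}+\mathfrak q_{210}\circ_2\mathfrak n_{l+1,g-1}+\tfrac12\sum_{\substack{l_1+l_2=l+1\\ g_1+g_2=g}}\mathfrak q_{210}\circ_{1,1}(\mathfrak n_{l_1g_1},\mathfrak n_{l_2g_2})=0.\tag{2}$$
The subscripts of $\circ$ say how many factors of each argument enter the operation. The *twisted operations* are
$$\mathfrak q^{\mathfrak n}_{110}=\mathfrak q_{210}(\mathfrak n_{10},\cdot),\qquad\mathfrak q^{\mathfrak n}_{210}=\mathfrak q_{210},\qquad\mathfrak q^{\mathfrak n}_{120}=\mathfrak q_{120}+\mathfrak q_{210}\circ_1\mathfrak n_{20},$$
together with the *higher operations* $\mathfrak q^{\mathfrak n}_{1lg}=\mathfrak q_{210}\circ_1\mathfrak n_{lg}$ for $(l,g)\ne(1,0),(2,0)$. Here $(\mathfrak q_{210}\circ_1\mathfrak n_{lg})(\psi)$ is obtained by letting $\mathfrak q_{210}(\psi,\cdot)$ act on $\mathfrak n_{lg}$ as a derivation.

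Let $\mathrm{Conf}_j$ be the space of $j$ distinct ordered points of $S^n$. Let $\mathrm{Bl}$ be the spherical blow-up of the diagonal in $S^n\times S^n$, a compact manifold with boundary whose interior is $\mathrm{Conf}_2$. Bundles are oriented fiber first. The harmonic projection is
$$\pi\eta=\int_xH\wedge\eta(x),\qquad H=\mathrm{vol}(x)+(-1)^n\mathrm{vol}(y).$$

**Definition 2.3 (Hodge propagator).** An *admissible Hodge propagator* is a smooth $(n-1)$-form $P$ on $\mathrm{Bl}$ with two properties. First, $\tau^*P=(-1)^nP$ for the flip $\tau(x,y)=(y,x)$. Second, the operator $\mathcal P\eta=\int_xP\wedge\eta(x)$ satisfies $d\mathcal P+\mathcal Pd=\pi-\mathrm{id}$.

**Definition 2.4 (Chern–Simons Maurer–Cartan element).** By a *graph* we mean a connected ribbon graph with $k\ge1$ trivalent vertices, $e$ edges and $s$ legs, which has a leg on every boundary component. It has no loops, because a loop at a trivalent vertex bounds a component without legs. We set
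$$\mathfrak n_{lg}(w_1\otimes\dots\otimes w_l)=\frac1{l!}\sum_\Gamma\pm(-1)^\sigma I(\Gamma),\qquad I(\Gamma)=\int_{\mathrm{Conf}_k}\ \prod_{\text{edges}}P(x_i,x_j)\prod_{\text{legs}}\eta(x_i).\tag{3}$$
The notation is as follows.

- The sum is over isomorphism classes of graphs of genus $g$ with numbered vertices and $l$ numbered boundary components. The legs on the $i$-th component are matched, in cyclic order, with the letters of $w_i$. The form $\eta\in\{1,\mathrm{vol}\}$ is the letter of the leg.
- The permutation $\sigma$ compares two lists of the $3k$ half-edges. One list follows the factors of the integrand. The other goes vertex by vertex, following the cyclic orders.
- The edges are numbered and oriented according to a convention which we will not need.
- The sign $\pm$ depends only on $n$, $k$, $l$ and the degrees of the letters. With this sign, the one-vertex graph $Y$ contributes $\mathfrak m_{10}$.

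Formula (3) is the sum in [H] with the weights $1/|\mathrm{Aut}\,\Gamma|$ absorbed, since automorphisms act freely on labelings.

The integrals converge absolutely. Indeed, by [AS, §5], $\mathrm{Conf}_k$ is the interior of a compact manifold with corners to which all projections $\mathrm{Conf}_k\to\mathrm{Bl}$ extend smoothly.

## 3. A Hodge propagator by averaging

We call a form $\beta$ on $\mathrm{Conf}_j$ *equivariant* if $R^*\beta=\det(R)\,\beta$ for all $R\in O(n+1)$. For example, $\mathrm{vol}$ and $H$ are equivariant. We show that there are no equivariant forms of small degree (Lemma 3.1) and that there is exactly one equivariant propagator (Proposition 3.2).

**Lemma 3.1 (Reflections).** *An equivariant form $\beta$ of degree $p\le n-j$ on $\mathrm{Conf}_j$ is zero. No regularity of $\beta$ is needed.*

*Proof.* Fix $(x_1,\dots,x_j)$. Since $p+1\le n+1-j$, there are orthonormal vectors $e_0,\dots,e_p\in\mathbb R^{n+1}$ orthogonal to all $x_i$. The tangent space has a basis in which each vector moves a single point, in a direction that either is one of the $e_a$ or is orthogonal to all of them.

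Any $p$ such vectors miss some direction $e_a$. The reflection in $e_a^\perp$ fixes the configuration and these $p$ vectors, while it changes the sign of $\beta$. Hence $\beta$ vanishes on them. ∎

**Proposition 3.2 (Equivariant propagator).** *The equation $dP=(-1)^nH$ has a unique smooth equivariant solution on $\mathrm{Conf}_2$, and this solution is an admissible Hodge propagator.*

*Proof.* The projection $\mathrm{Bl}\to S^n$ to the point $y$ is a bundle whose fiber $F$ is a closed ball. Hence the section $y\mapsto(-y,y)$ is a homotopy equivalence. It pulls $H$ back to $(-1)^{n+1}\mathrm{vol}+(-1)^n\mathrm{vol}=0$. Therefore, $(-1)^nH=dP_0$ for a smooth form $P_0$ on $\mathrm{Bl}$. The average
$$P=\int_{O(n+1)}\det(R)\,R^*P_0\;dR$$
is an equivariant solution which is smooth on $\mathrm{Bl}$.

The difference of two equivariant solutions is a closed equivariant $(n-1)$-form on $\mathrm{Conf}_2\simeq S^n$. For $n=1$, it is an equivariant constant, hence zero. For $n\ge2$, it has a primitive of degree $n-2$. We can make the primitive equivariant by averaging, and then it is zero by Lemma 3.1. This proves uniqueness.

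As $\tau^*H=(-1)^nH$, uniqueness gives $\tau^*P=(-1)^nP$. Finally, we use Stokes' formula $(-1)^nd\int_F\kappa=\int_Fd\kappa-\int_{\partial F}\kappa$. For $\kappa=P$, it gives $\int_{\partial F}P=(-1)^n$. For $\kappa=P\wedge\eta(x)$, it then gives $d\mathcal P\eta=\pi\eta-\mathcal Pd\eta-\eta$, because $x=y$ on the boundary. ∎

From now on, $P$ is this propagator.

**Example 3.3 ($S^1$ and $S^2$).** By uniqueness, it is enough to exhibit an equivariant solution on $\mathrm{Conf}_2$.

(a) On $S^1=\mathbb R/\mathbb Z$, we have $P(x,y)=\{y-x\}-\frac12$, where $\{\cdot\}$ is the fractional part.

(b) On $S^2\subset\mathbb R^3$, put $\rho(x,y)=\log|x-y|$, and let $J$ be the product complex structure. Then $P=\frac1{2\pi}J^*d\rho$, where $J^*d\rho=d\rho\circ J$. This form is equivariant because reflections preserve $\rho$ and reverse $J$. In a stereographic coordinate,
$$\rho=\log|z-z'|+\varphi(z)+\varphi(z')+\log2,\qquad\varphi(z)=-\tfrac12\log(1+|z|^2).$$
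The form $J^*d\log|z-z'|=-d\arg(z-z')$ is closed, and $dJ^*d\varphi=2\pi\,\mathrm{vol}$. Hence $dJ^*d\rho=2\pi H$.

**Remark 3.4 (On other propagators).** The explicit propagator of [H, §5.1] is equivariant, so it equals $P$ and defines the same $\mathfrak n$. The kernel of the standard Hodge homotopy $-d^*\Delta^{-1}$ is also a smooth equivariant solution on $\mathrm{Conf}_2$. It therefore extends smoothly to $\mathrm{Bl}$ for every round sphere, which [H, Chapter 7] addresses only for $n\le2$.

## 4. The Chern–Simons Maurer–Cartan element for spheres

We first determine which graphs can contribute (Lemma 4.1). This settles $n\ge3$ and leaves one short argument each for $S^2$ and $S^1$ (Propositions 4.2 and 4.3).

**Lemma 4.1 (Contributing graphs).** *If $\Gamma\ne Y$ and $I(\Gamma)\ne0$, then every leg carries $\mathrm v$, every vertex has at most one leg, and*
$$2(n-1)\,s=(3-n)(k-s).\tag{4}$$

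*Proof.* Suppose that a vertex $x$ has a leg carrying $\mathbf 1$. As $\Gamma\neq Y$, the vertex has $j\in\{1,2\}$ distinct neighbors. Up to sign, the factors of the integrand which depend on $x$ multiply to one of
$$\kappa=P(x,y),\qquad\kappa=P(x,y)\,\mathrm{vol}(x),\qquad\kappa=P(x,y)\,P(x,y'),$$
where $y'=y$ for a double edge. The integral $\beta=\int_x\kappa$ converges at every point of $\mathrm{Conf}_j$, since $\kappa$ is smooth after blowing up the neighbors.

In the first case, $\beta=0$ because $\deg\kappa<n$. In the other two cases, $\kappa$ is a product of two equivariant forms, hence invariant. Since $R$ changes the orientation of the fiber by $\det(R)$, the form $\beta$ is equivariant. It has degree $n-1$ with $j=1$, or degree $n-2$ with $j\le2$. Thus $\beta=0$ by Lemma 3.1, and $I(\Gamma)=0$ by Fubini's theorem.

So all legs carry $\mathrm v$. No two of them share a vertex, because $\mathrm{vol}\wedge\mathrm{vol}=0$. Counting form degrees and half-edges gives $nk=(n-1)e+ns$ and $3k=2e+s$. Eliminating $e$ yields (4). ∎

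**Proposition 4.2 (The case $n\ge2$).** *For $n\ge2$, we have $\mathfrak n=\mathfrak m$.*

*Proof.* Suppose that $\Gamma\neq Y$ and $I(\Gamma)\neq0$. By Lemma 4.1, we have $1\le s\le k$, so (4) is impossible for $n\ge3$.

Let $n=2$, and let $U\subset(S^2)^k$ be the open set on which adjacent vertices are distinct. Consider the map
$$\Phi:U\longrightarrow\mathbb R^e\times(S^2)^s$$
which records $\rho(x_i,x_j)$ for each edge and $x_i$ for each leg. Both sides have dimension $2k=e+2s$. Let $\mu$ be the product volume form of the target.

By Example 3.3(b) and $J^*\mathrm{vol}=\mathrm{vol}$, the integrand of $I(\Gamma)$ is a constant multiple of $J^*\Phi^*\mu$. This equals $\Phi^*\mu$, since it has top degree and $\det J=1$.

The map $\Phi$ is proper because $\rho\to-\infty$ at the diagonal. It is not surjective because $\rho\le\log2$ and $e\ge1$. Its target is connected, so its degree is zero. Hence $\int_U\Phi^*(\chi\mu)=0$ for every compactly supported smooth function $\chi$. Letting $\chi$ increase to $1$, we get $I(\Gamma)=0$ by dominated convergence, a contradiction. ∎

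**Proposition 4.3 (The circle).** *For $n=1$, the only non-zero components of $\mathfrak n$ are $\mathfrak n_{10}=\mathfrak m_{10}$ and $\mathfrak n_{20}$. The latter vanishes if a letter $\mathbf 1$ occurs, and*
$$\mathfrak n_{20}(\mathrm v^p\otimes\mathrm v^r)=\frac{(-1)^p\,\gamma_{p+r}}{(p-1)!\,(r-1)!},\tag{5}$$
*where the constant $\gamma_k$ is non-zero exactly for even $k$.*

*Proof.* By (4), a contributing graph $\Gamma\ne Y$ has $k=s$. It is therefore a cycle with one leg $\mathrm v$ at each vertex, and $(l,g)=(2,0)$.

The weight $W=(-1)^\sigma I(\Gamma)$ makes sense for arbitrary numberings and edge orientations. Each of the following moves changes the sign of both factors:

- reversing an edge, since $P$ is antisymmetric;
- exchanging the numbers of two legs, since $\mathrm{vol}$ is a $1$-form;
- exchanging the numbers of two vertices, since this reverses the orientation of $(S^1)^k$ and swaps two triples of half-edges.

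Renumbering the edges changes neither factor. So $W$ depends only on the ribbon graph. Reversing the cyclic order at one vertex changes only the sign of $\sigma$, and it moves the leg to the other side of the cycle.

If $p$ legs lie on the first boundary component, we thus get $W=(-1)^pW_k$, where $W_k$ is the weight of the cycle with all legs on one side. The Fourier coefficients of $\{t\}-\frac12$ are $-1/(2\pi im)$ for $m\neq0$ and zero for $m=0$. Hence
$$W_k=\pm\int_{(S^1)^k} P(x_1,x_2)\cdots P(x_k,x_1)\,dx_1\cdots dx_k=\pm\sum_{m\ne0}(2\pi im)^{-k},$$
which is non-zero exactly for even $k$.

It remains to count the summands of (3) for $k=p+r$. Start at the leg of the first letter of $\mathrm v^p$ and follow the first boundary component around the cycle. We must choose the positions of its other $p-1$ legs, the leg of the first letter of $\mathrm v^r$, and the numbering of vertices. This gives
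$$\binom{k-1}{p-1}\,r\,k!=\frac{k!\,(k-1)!}{(p-1)!\,(r-1)!}$$
summands. The sign $\pm$ in (3) depends only on $k$ here, so (5) holds with $\gamma_k=\pm\frac12k!\,(k-1)!\,W_k$. ∎

## 5. The twisted IBL-infinity structure for spheres

We have $\mathfrak n_{10}=\mathfrak m_{10}$ in every dimension, so $\mathfrak q^{\mathfrak n}_{110}$ is dual to $b$. Its homology is the classical cyclic cohomology of the dual numbers, which we compute directly (Lemma 5.1). We then read off the operations.

We call the words $\mathrm v^p$ and $\mathbf 1^j$ *pure* and all other words *mixed*. By the Koszul rule, $\mathbf 1^j\ne0$ exactly if $j$ is odd, and $\mathrm v^p\ne0$ exactly if $n$ or $p$ is odd.

**Lemma 5.1 (Cyclic homology).** *The differential $b$ vanishes on pure words, and the mixed words span an acyclic subcomplex.*

*Proof.* For odd $j$, the element $b(\mathbf 1^j)$ is a multiple of $\mathbf 1^{j-1}$, hence zero.

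A word with $p\ge1$ letters $\mathrm v$ is a cyclic sequence of $p$ blocks $u_a=\mathrm v\mathbf 1^a$ with $a\ge0$. Every non-zero term of $b$ deletes a letter $\mathbf 1$. Let $D$ be the total degree to the left of this letter. Multiplying it with its right neighbor, taken cyclically, deletes it with the sign $(-1)^D$. Multiplying it with a $\mathrm v$ on its left deletes it with the opposite sign.

A block $u_a$ with $a\ge1$ thus produces $a+1$ copies of $u_{a-1}$ with alternating signs. So $b$ acts on the blocks as the derivation induced by
$$\partial u_a=\begin{cases}(-1)^nu_{a-1}&\text{for even }a\ge2,\\0&\text{otherwise.}\end{cases}$$
The complex of blocks is $K=\langle u_0\rangle\oplus\langle u_1,u_2,\dots\rangle$, and the second summand is acyclic. The words with $p$ letters $\mathrm v$ span the coinvariants $(K^{\otimes p})_{\mathbb Z/p}$. The claim follows from the Künneth formula and the exactness of coinvariants of a finite group over $\mathbb R$. ∎

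*Proof of Theorem A.* Call a cochain *pure* if it vanishes on mixed words. By Lemma 5.1, pure cochains are cocycles and map isomorphically onto the homology. This gives (a). Infinite sums occur only for $n=1$, when all $\mathrm v^p$ have the same degree. By the Künneth formula, the lemma also shows that a cocycle in $\hat E_lC$ is exact if it vanishes on all products of pure words.

Definition 2.1 gives the following for pure cochains:

1. The coproduct $\mathfrak q_{120}$ vanishes on them.
2. The product vanishes on pairs $(\mathrm v^{p*},\mathrm v^{r*})$ and $(\mathbf 1^{i*},\mathbf 1^{j*})$.
3. The cochain $\mathfrak q_{210}(\mathbf 1^{j*},\mathrm v^{p*})$ can be non-zero only on the word $\mathbf 1^{j-1}\mathrm v^{p-1}$. Since $j$ is odd and $\mathrm v^p\neq0$, this word is pure and non-zero only if $j=1$, $p\ge2$ and $n$ is odd.

*Maurer–Cartan equation.* For $n\ge2$, we have $\mathfrak n=\mathfrak m$. For $n=1$, the element $\mathfrak n_{20}$ is a series of products $\mathrm v^{p*}\mathrm v^{r*}$. Every term of (2) involving it vanishes by 1, 2 and $\mathfrak q_{210}(\mathfrak m_{10},\mathrm v^{p*})=0$. What remains is the equation for $\mathfrak m$.

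*Product.* By 2 and 3, only the pair $\mathbf 1^*$, $\mathrm v^{k*}$ for odd $n$ can have a non-zero product on homology. In either order, each of the $k-1$ rotations of $\mathrm v^{k-1}$ contributes $-1$ to (1). This proves (b).

*Coproduct.* For $n\ge2$, claim (c) follows from 1. Let $n=1$ and let $\psi$ be pure. By 1, $\mathfrak q^{\mathfrak n}_{120}(\psi)$ is the derivation $\mathfrak q_{210}(\psi,\cdot)$ applied to $\mathfrak n_{20}$. If $\psi$ is a series in the $\mathrm v^{k*}$, this is zero by 2. If $\psi=\mathbf 1^{j*}$ with $j\ge3$, it is a cocycle which vanishes on products of pure words by 3, so it is exact. For $\psi=\mathbf 1^*$, formula (5) gives
$$\begin{aligned}\mathfrak q^{\mathfrak n}_{120}(\mathbf 1^*)(\mathrm v^p\otimes\mathrm v^r)&=-p\,\mathfrak n_{20}(\mathrm v^{p+1}\otimes\mathrm v^r)-r\,\mathfrak n_{20}(\mathrm v^p\otimes\mathrm v^{r+1})\\&=-\frac{\big((-1)^{p+1}+(-1)^p\big)\gamma_{p+r+1}}{(p-1)!\,(r-1)!}=0,\end{aligned}$$
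and all other values are zero by 3. Thus the coproduct vanishes on homology.

On the chain level, (1) gives $\mathfrak q_{210}(\mathbf 1^{3*},\mathrm v^{2*})(\mathbf 1\mathbf 1\mathrm v)=-1$. Hence
$$\mathfrak q^{\mathfrak n}_{120}(\mathbf 1^{3*})(\mathbf 1\mathbf 1\mathrm v\otimes\mathrm v^2)=-\mathfrak n_{20}(\mathrm v^2\otimes\mathrm v^2)=-\gamma_4\ne0,$$
whereas $\mathfrak q_{120}(\mathbf 1^{3*})=0$. This proves (c).

*Higher operations.* By Propositions 4.2 and 4.3, we have $\mathfrak n_{lg}=0$ for $(l,g)\ne(1,0),(2,0)$, and $\mathfrak n=\mathfrak m$ for $n\ge2$. This proves (d). ∎
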